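\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\bf Density of smooth functions for Sobolev exponents and global well-posedness of the evolutionary $p(u)$-Laplace problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_tu-\nabla\cdot(|\nabla u|^{p(u)-2}\nabla u)=f$, whose exponent depends on the local value of the unknown. To our knowledge, its global well-posedness has been open when the exponent may fall below the space dimension. We resolve this question by showing that smooth functions are dense in $W^{1,p(\cdot)}$ whenever $p$ is a Sobolev function with $|\nabla p|^{p}\in L^1$. No continuity of $p$ is required, and the integrability condition cannot be relaxed by any power of the logarithm. For a Lipschitz law $p(u)$, the condition follows from the energy estimate of the equation. This gives global weak solutions, also for systems, in every dimension and for every range $1<\inf p\le\sup p<\infty$. For the scalar equation with bounded data, the bounded weak solution is unique and obeys an $L^1$ contraction principle.
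\end{abstract}

\tableofcontents

\section{Introduction}

In nonlinear diffusion filtering, the intensity $u$ of an image is evolved with the flux $|\nabla u|^{p-2}\nabla u$. An exponent close to $1$ preserves edges, while an exponent close to $2$ removes noise, so one would like the image itself to select the exponent \cite{BCMW,CLR}. Exponents which depend on an unknown also arise in models of heated conductors and thermorheological fluids \cite{ABO,Zh11}.

Let $\Omega\subset\R^n$ be a bounded domain. The basic evolution problem of this kind is
\begin{align}
&\partial_tu-\nabla\cdot\big(|\nabla u|^{P(x,t,u)-2}\nabla u\big)=f
&&\mbox{in }\Omega\times(0,T),\label{eq}\\
&u=0\ \mbox{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0
&&\mbox{in }\Omega,\label{bc}
\end{align}
where $P$ is a given function with values in $[\alpha,\beta]\subset(1,\infty)$. The model case is a Lipschitz function $P=P(u)$.

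The stationary problem was first studied systematically by Andreianov, Bendahmane and Ouaro \cite{ABO}. They distinguished broad and narrow solutions, according to whether one works in the full energy space or in the closure of smooth functions. Chipot and de Oliveira \cite{CO} constructed weak solutions by a singular perturbation when $\alpha>n$, and listed several open questions. Some of these were answered by Zhang and Zhang \cite{ZZ}, who obtained entropy solutions and also considered parabolic problems. Antontsev and Shmarev \cite{AS} studied evolution equations in which the exponent is a nonlocal functional of $u$. Anisotropic variants are treated in \cite{BG}. As far as we know, neither existence nor uniqueness has been proved for the local problem (\ref{eq})--(\ref{bc}) with an arbitrary range $[\alpha,\beta]$.

The obstacle is that the exponent $p=P(x,t,u(x,t))$ is only as regular as the solution. To identify the limit of approximating fluxes one needs the energy identity, and to compare two solutions one needs a chain rule. Both rest on the approximation of finite energy functions by smooth ones.

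Such an approximation fails for general exponents, as Zhikov's checkerboard example shows \cite{Zh86}. There are also counterexamples with continuous exponents \cite{Ha05,Zh06}, and with exponents which stay away from the dimension \cite{BDS}. The standard sufficient condition is log-H\"older continuity \cite{Zh95,Sa,DHHR}, which was weakened to an integral condition on the modulus of continuity in \cite{Zh06}. Other criteria allow less regular exponents with a special geometry, such as monotonicity in a cone of directions \cite{ER,FWZ,Ha07}. None of these conditions follows from the energy estimate of (\ref{eq}).

We show that the energy estimate is nevertheless sufficient. The main step is a pointwise bound for the mean oscillation of a function on a ball, which only uses the part of the ball where the exponent is close to its value at the center. The error in this bound need not be small at any prescribed scale. However, the errors at the scales $2^{-j}$ are summable against weights whose sum diverges, so a weighted average of mollifications converges. The resulting density theorem has an analogue for weighted spaces: smooth functions are dense for the weight $\varphi^2$ when $\varphi\in H^1$ \cite{RZ,CF}.

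The application to (\ref{eq}) combines this bound with known techniques. We use the regularization of \cite{CO} and a lower semicontinuity argument of Zhikov \cite{Zh11}, and we mollify in space only, as in \cite{BGS}. Uniqueness is proved by Kruzhkov's doubling of variables \cite{Kr}, with the boundary treated by the method of Carrillo \cite{Ca}.

Section \ref{sec2} fixes the notations and Section \ref{sec3} states the results. The oscillation estimate is proved in Section \ref{sec4}, and the density theorem and its sharpness in Section \ref{sec5}. Section \ref{sec6} is devoted to the evolution problem, and Section \ref{sec7} contains concluding remarks.

\section{Notations}\label{sec2}

Throughout, $\Omega$ is a bounded Lipschitz domain in $\R^n$, $d(x)={\rm dist}(x,\partial\Omega)$ and $\Omega_\tau=\Omega\times(0,\tau)$. We cover $\overline\Omega$ by finitely many open sets $U_1,\dots,U_L$, called charts. Each chart either lies in $\Omega$ or, after a rigid motion, has the form
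\begin{equation}\label{chart}
U=\{|x'|<a,\ |x_n-\varphi(x')|<b\},\qquad U\cap\Omega=\{x\in U: x_n>\varphi(x')\},
\end{equation}
with a Lipschitz function $\varphi$. We fix $j_0\ge1$ such that every ball $B_{2^{-j_0}}(x)$ with $x\in\Omega$ lies in a chart. Averages are denoted by $\fint$, and $a^\pm=\max(\pm a,0)$. Gradients and convolutions act on the space variables.

We fix $1<\alpha\le\beta<\infty$. An exponent is a measurable function $p$ with values in $[\alpha,\beta]$, and $p'=p/(p-1)$. The space $L^{p(\cdot)}$ consists of the functions $v$ with $\int|v|^p<\infty$, equipped with the Luxemburg norm. Recall from \cite{DHHR} that $\|v_k\|_{p(\cdot)}\to0$ if and only if $\int|v_k|^p\to0$, and that $\int|vz|\le2\|v\|_{p(\cdot)}\|z\|_{p'(\cdot)}$. We set
\begin{align*}
W^{1,p(\cdot)}(\Omega)&=\{v\in W^{1,1}(\Omega): v,\ |\nabla v|\in L^{p(\cdot)}(\Omega)\},\\
V^{p(\cdot)}(\Omega)&=\{v\in W^{1,1}_0(\Omega): |\nabla v|\in L^{p(\cdot)}(\Omega)\},
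\end{align*}
with the norms $\|v\|_{p(\cdot)}+\|\nabla v\|_{p(\cdot)}$ and $\|\nabla v\|_{p(\cdot)}$, respectively. Functions in $W_0^{1,1}(\Omega)$ are extended by zero.

We also fix a constant $c_0\ge0$ and a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and satisfies Osgood's condition
\begin{equation}\label{osg}
\int_0^1\frac{\dd s}{\omega(s)}=\infty .
\end{equation}
The main example is $\omega(s)=Cs$. Let $p$ be an exponent on an open set $U$, and let $w\in W^{1,1}(U;\R^m)$. We call the pair $(p,w)$ \emph{admissible} if
\begin{equation}\label{adm}
|p(x)-p(y)|\le\frac{c_0}{\log(e+1/|x-y|)}+\omega\big(|w(x)-w(y)|\big)
\end{equation}
for all $x\neq y$ in $U$ outside a set of measure zero.

The letter $C$ stands for positive constants which may change from line to line.

\section{Main results}\label{sec3}

Our first result concerns the function spaces alone.

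\begin{theorem}[\bf Density of smooth functions]\label{thm1}
Let $(p,w)$ be admissible on $\Omega$, and suppose that $\int_\Omega|\nabla w|^{p}\dd x<\infty$. Then $C_c^\infty(\Omega)$ is dense in $V^{p(\cdot)}(\Omega)$, and $C^\infty(\overline\Omega)$ is dense in $W^{1,p(\cdot)}(\Omega)$. In particular, both conclusions hold if
\begin{equation}\label{sobexp}
p\in W^{1,1}(\Omega)\quad\mbox{and}\quad\int_\Omega|\nabla p(x)|^{p(x)}\dd x<\infty .
\end{equation}
\end{theorem}

The case $w=0$ is the classical theorem for log-H\"older exponents. When $\beta<n$, condition (\ref{sobexp}) allows exponents which are discontinuous on a dense set. In Section \ref{sharp} we show that the theorem is false if $\omega$ is replaced by any H\"older modulus of order less than one. It is also false if the integrand in (\ref{sobexp}) is divided by any positive power of $\log(e+|\nabla p|)$.

Our second result concerns (\ref{eq})--(\ref{bc}) for $u:\Omega_T\to\R^m$, $m\ge1$, under the following hypotheses.
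\begin{itemize}
\item[\bf(H1)] The function $P:\Omega_T\times\R^m\to[\alpha,\beta]$ is Borel measurable.
\item[\bf(H2)] For all $x,y\in\Omega$, $t\in(0,T)$ and $a,b\in\R^m$,
$$|P(x,t,a)-P(y,t,b)|\le\frac{c_0}{\log(e+1/|x-y|)}+\omega(|a-b|),$$
where the first term is read as zero if $x=y$.
\end{itemize}
No regularity in time is assumed. Write $p=P(x,t,u)$ and $\sigma=|\nabla u|^{p-2}\nabla u$. We call $u$ a \emph{weak solution} if
$$u\in L^\infty(0,T;L^2(\Omega))\cap L^\alpha(0,T;W_0^{1,\alpha}(\Omega)),\qquad\int_{\Omega_T}|\nabla u|^p<\infty,$$
and if, for every $\psi\in C_c^\infty(\Omega\times[0,T);\R^m)$,
\begin{equation}\label{weak}
\int_{\Omega_T}\big(-u\cdot\partial_t\psi+\sigma:\nabla\psi\big)=\int_{\Omega_T}f\cdot\psi+\int_\Omega u_0\cdot\psi(\cdot,0).
\end{equation}
A weak solution has a representative which is weakly continuous from $[0,T]$ to $L^2(\Omega)$ and equals $u_0$ at $t=0$. We always use this representative.

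\begin{theorem}[\bf Global well-posedness of the evolutionary $p(u)$-Laplace problem]\label{thm2}
Let $T>0$, $u_0\in L^2(\Omega;\R^m)$ and $f\in L^2(\Omega_T;\R^m)$, and assume {\rm(H1)--(H2)}.
\begin{itemize}
\item[\rm(i)] Problem {\rm(\ref{eq})--(\ref{bc})} has a weak solution. If $u_0$ and $f$ are bounded, it has a weak solution with $|u|\le\|u_0\|_{L^\infty}+t\|f\|_{L^\infty}$.
\item[\rm(ii)] Every bounded weak solution belongs to $C([0,T];L^2(\Omega))$ and satisfies
\begin{equation}\label{energy}
\frac12\|u(\tau)\|_{L^2}^2+\int_{\Omega_\tau}|\nabla u|^p=\frac12\|u_0\|_{L^2}^2+\int_{\Omega_\tau}f\cdot u,\qquad0\le\tau\le T.
\end{equation}
\item[\rm(iii)] Let $m=1$ and $P=P(u)$. If $u$ and $\hat u$ are bounded weak solutions with data $(u_0,f)$ and $(\hat u_0,\hat f)$, then for $0\le\tau\le T$,
\begin{equation}\label{contr}
\int_\Omega\big(u(\tau)-\hat u(\tau)\big)^+\le\int_\Omega(u_0-\hat u_0)^++\int_{\Omega_\tau}(f-\hat f)^+ .
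\end{equation}
In particular, bounded data determine exactly one bounded weak solution.
\end{itemize}
\end{theorem}

No entropy or renormalization condition is imposed in (iii). Such conditions turn out to hold for every bounded weak solution.

\section{Oscillation estimates}\label{sec4}

For a locally integrable function $v$, scalar or vector valued, we set
$$D_jv(x)=2^j\fint_{B_{2^{-j}}(x)}|v(y)-v(x)|\dd y .$$
For a constant exponent, $D_jv$ is controlled by the maximal function of $|\nabla v|$. In our setting the maximal operator need not be bounded on $L^{p(\cdot)}$, and this section provides a replacement for that bound.

For $j\ge1$ define
$$\delta_j=\max\{\delta\in(0,1]:\omega(2\delta)\le1/j\}.$$
For $0<\delta\le1$, the number of indices $j$ with $\delta\le\delta_j$ is $\lfloor1/\omega(2\delta)\rfloor$. Integrating in $\delta$ and using (\ref{osg}), we obtain $\sum_j\delta_j=\infty$. If $\omega$ is linear, then $\delta_j$ is comparable to $1/j$.

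\subsection{Local estimates}

Set $\nu=\sqrt\alpha>1$ and $\vartheta=1-1/\nu>0$.

\begin{lemma}\label{local}
Let $(p,w)$ be admissible on $U$, and let $v\in W^{1,1}(U)$ satisfy $|v|\le M$. Put
\begin{equation}\label{defG}
g=1+|\nabla v|+|\nabla w|,\qquad
\Gamma(x)=\Big(\sup_{B_\rho(x)\subset U}\fint_{B_\rho(x)}g(y)^{p(y)/\nu}\dd y\Big)^{\nu/p(x)} .
\end{equation}
Then, for almost every $x\in U$ and every $j\ge1$ with $B_{2^{-j}}(x)\subset U$,
\begin{equation}\label{locest}
D_jv(x)\le C\,\Gamma(x)+C\,2^j\min\big\{1,\lambda_j^{1+\vartheta}\big\},\qquad\mbox{where }\ \lambda_j=\frac{\Gamma(x)}{2^j\delta_j}.
\end{equation}
The constant $C$ depends only on $n$, $\alpha$, $c_0$ and $M$.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $v$ and $w$ outside the exceptional set in (\ref{adm}). Write $r=2^{-j}$, $\delta=\delta_j$, $\lambda=\lambda_j$, $\Gamma=\Gamma(x)$ and $B_\rho=B_\rho(x)$. Since $D_jv(x)\le2M2^j$, we may assume that $\lambda<1$. Then $1\le\Gamma\le2^j$.

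We shall use the following fact three times. If $z\in W^{1,1}(B_r)$ and $\fint_{B_\rho}|z|\to0$ as $\rho\to0$, then
\begin{equation}\label{tele}
\fint_{B_\rho}|z|\le Cr\sup_{0<\rho'\le r}\fint_{B_{\rho'}}|\nabla z|\qquad\mbox{for }0<\rho\le r .
\end{equation}
It follows by summing Poincar\'e's inequality over the balls $B_{2^{-i}\rho}$, $i\ge0$.

Consider the sets
$$E=\{y\in B_r:|w(y)-w(x)|<2\delta\},\qquad F=\{y\in B_r:|w(y)-w(x)|\ge\delta\}.$$

First, we estimate $g$ on $E$, adapting an argument of Diening \cite{Di}. Let $c_1=1+c_0/\log2$ and $p_1=\max\{\alpha,p(x)-c_1/j\}$. By (\ref{adm}) and the definition of $\delta_j$, we have $p\ge p_1$ almost everywhere in $E$. Since $g\ge1$ and $p_1/\nu\ge\nu$, H\"older's inequality gives, for $\rho\le r$,
\begin{equation}\label{band}
\Big(\fint_{B_\rho}g^\nu\one_E\Big)^{1/\nu}
\le\Big(\fint_{B_\rho}g^{p_1/\nu}\one_E\Big)^{\nu/p_1}
\le\Gamma^{p(x)/p_1}\le\Gamma^{1+c_1/j}\le2^{c_1}\Gamma .
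\end{equation}

Secondly, we estimate the size of $F$. The function $z_1=\min\{|w-w(x)|/\delta,1\}$ equals $1$ on $F$, and $|\nabla z_1|\le\delta^{-1}g\one_E$. By (\ref{tele}) and (\ref{band}),
$$\frac{|F\cap B_\rho|}{|B_\rho|}\le\frac{Cr\Gamma}{\delta}=C\lambda\qquad\mbox{for }\rho\le r.$$
Another application of H\"older's inequality and (\ref{band}) yields
\begin{equation}\label{gain}
\fint_{B_\rho}g\one_{E\cap F}\le C\Gamma\lambda^\vartheta\qquad\mbox{for }\rho\le r .
\end{equation}

Finally, let
$$z_2=\min\big\{(|w-w(x)|/\delta-1)^+,1\big\},\qquad z_3=(1-z_2)\,|v-v(x)| .$$
We have $z_2=1$ on $B_r\setminus E$, and therefore
$$|\nabla z_2|\le\delta^{-1}g\one_{E\cap F},\qquad|\nabla z_3|\le g\one_E+2M\delta^{-1}g\one_{E\cap F}.$$
Since $|v-v(x)|\le z_3+2Mz_2$, the estimates (\ref{tele})--(\ref{gain}) imply
$$\fint_{B_r}|v-v(x)|\le Cr\Gamma+Cr\delta^{-1}\Gamma\lambda^\vartheta=Cr\Gamma+C\lambda^{1+\vartheta}.$$
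Division by $r$ gives (\ref{locest}).
\end{proof}

The extra power $\lambda_j^\vartheta$ makes the errors summable over the scales. For a general modulus $\omega$, we first discard the scales at which $\delta_j$ drops too quickly.

\begin{lemma}\label{scales}
There is a set $J$ of integers $j\ge j_0$ such that $\sum_{j\in J}\delta_j=\infty$ and
\begin{equation}\label{lac}
2^j\delta_j\ge(3/2)^{j-i}\,2^i\delta_i\qquad\mbox{for all }i<j\mbox{ in }J .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ consist of those $j\ge j_0$ for which $(4/3)^j\delta_j\ge(4/3)^i\delta_i$ whenever $j_0\le i\le j$. Then (\ref{lac}) holds. If $j\ge j_0$ and $i$ is the largest element of $J$ with $i\le j$, then $\delta_j\le(3/4)^{j-i}\delta_i$. Hence $4\sum_{i\in J}\delta_i\ge\sum_{j\ge j_0}\delta_j=\infty$.
\end{proof}

The set $J$ is fixed from now on.

\subsection{Global estimates}

\begin{proposition}\label{global}
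Let $(p,w)$ be admissible on $\Omega$, let $v\in W_0^{1,1}(\Omega)$ satisfy $|v|\le M$, and suppose that $|\nabla v|,|\nabla w|\in L^{p(\cdot)}(\Omega)$. Then there is a function $G\ge0$ such that
\begin{align}
&\sum_{j\in J}\delta_j\,(D_jv-G)^+\le G\qquad\mbox{a.e. in }\Omega,\label{sum}\\
&\int_\Omega G^p\le C\int_\Omega\big(1+|\nabla v|+|\nabla w|\big)^p .\label{Gint}
\end{align}
The constant $C$ depends only on $\alpha$, $\beta$, $c_0$, $\Omega$ and $M$.
\end{proposition}

\begin{proof}
On a chart of the form (\ref{chart}), consider the folding map
$$\pi(x)=\big(x',\varphi(x')+|x_n-\varphi(x')|\big).$$
It is Lipschitz and equals the identity on $U\cap\Omega$. It maps $U\setminus\overline\Omega$ onto $U\cap\Omega$ in a bi-Lipschitz and measure preserving way. Thus $(p\circ\pi,w\circ\pi)$ is admissible on $U$, with $c_0$ replaced by $Cc_0$, and
$$\int_U|\nabla(w\circ\pi)|^{p\circ\pi}\le C\int_\Omega|\nabla w|^p .$$
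On a chart contained in $\Omega$, we let $\pi$ be the identity.

We apply Lemma \ref{local} on each chart $U_l$ to this pair and to the zero extension of $v$. Denote the function in (\ref{defG}) by $\Gamma_l$. The Hardy--Littlewood maximal theorem in $L^\nu$ gives
$$\int_{U_l\cap\Omega}\Gamma_l^{\,p}\le C\int_\Omega\big(1+|\nabla v|+|\nabla w|\big)^p .$$
For $x\in\Omega$, let $l$ be the first index with $B_{2^{-j_0}}(x)\subset U_l$, and put $\Gamma(x)=\Gamma_l(x)$. Since $2^j\delta_j=\Gamma/\lambda_j$, the estimate (\ref{locest}) shows that
$$\delta_j(D_jv-C\Gamma)^+\le C\,\Gamma\min\{\lambda_j^{-1},\lambda_j^\vartheta\}\qquad\mbox{for }j\in J.$$
By (\ref{lac}), the sequence $(\lambda_j)_{j\in J}$ decreases at least by the factor $2/3$ at each step. Hence $\sum_{j\in J}\min\{\lambda_j^{-1},\lambda_j^\vartheta\}$ is bounded by two geometric series, independently of $x$. It remains to take for $G$ a sufficiently large multiple of $\Gamma$.
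\end{proof}

If $p$, $v$ and $w$ depend measurably on a parameter $t$, then so does $G$, because the supremum in (\ref{defG}) may be taken over rational radii.

\section{Approximation by smooth functions}\label{sec5}

\subsection{Averaged mollifications}

Put $\varepsilon_j=2^{-j}/8$. Let $\varrho_j$ be the standard radial mollifier supported in $\overline B_{\varepsilon_j}(0)$, and write $v_j=\varrho_j*v$. Choose $\eta_j\in C_c^\infty(\Omega)$ with
$$0\le\eta_j\le1,\qquad\eta_j=0\ \mbox{ if }d\le2\varepsilon_j,\qquad\eta_j=1\ \mbox{ if }d\ge3\varepsilon_j .$$
We state the approximation result in the time-dependent form needed in Section \ref{sec6}.

\begin{proposition}\label{approx}
Let $p$, $w$ and $v$ be measurable on $\Omega_T$, with $v$ bounded. Suppose that $(p(\cdot,t),w(\cdot,t))$ is admissible and $v(\cdot,t)\in W_0^{1,1}(\Omega)$ for almost every $t$, and that $|\nabla v|,|\nabla w|\in L^{p(\cdot)}(\Omega_T)$. Let $h$ be a $C^1$ map with $h(0)=0$, let $\phi\in C^1(\overline{\Omega_T})$, and set
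$$\Phi=\phi\,h(v),\qquad\Phi_j=\varrho_j*\big(\eta_j\,\phi\,h(v_j)\big),\qquad\Lambda_N=\sum_{j\in J,\,j\le N}\delta_j .$$
Then $\Phi_j(\cdot,t)\in C_c^\infty(\Omega)$, and
\begin{equation}\label{cesaro}
\frac1{\Lambda_N}\sum_{j\in J,\,j\le N}\delta_j\,|\nabla\Phi_j-\nabla\Phi|\to0\quad\mbox{in }L^{p(\cdot)}(\Omega_T)\quad\mbox{as }N\to\infty .
\end{equation}
Consequently, for every $Z\in L^{p'(\cdot)}(\Omega_T)$,
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\int_{\Omega_T}|Z|\,|\nabla\Phi_j-\nabla\Phi|=0 .
\end{equation}
\end{proposition}

\begin{proof}
The support of $\Phi_j(\cdot,t)$ lies in $\{d\ge\varepsilon_j\}$. We claim that
\begin{equation}\label{dom}
|\nabla\Phi_j|\le C(1+D_jv)\quad\mbox{a.e. in }\Omega_T,
\end{equation}
with $C$ independent of $j$. Fix $t$ and $x\in\Omega$. For $y\in B_{\varepsilon_j}(x)$ we have
\begin{equation}\label{near}
|v_j(y)-v(x)|\le C2^{-j}D_jv(x).
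\end{equation}
Moreover, $\int\nabla\varrho_j=0$ and $\int|\nabla\varrho_j|\le C2^j$.

If $d(x)\ge4\varepsilon_j$, then $\eta_j=1$ on $B_{\varepsilon_j}(x)$. Subtracting the constant $\phi(x)h(v(x))$ inside the convolution and using (\ref{near}), we obtain (\ref{dom}).

If $d(x)<4\varepsilon_j$, then a fixed proportion of $B_{2^{-j}}(x)$ lies outside the Lipschitz domain $\Omega$, where $v=0$. Hence $|v(x)|\le C2^{-j}D_jv(x)$. By (\ref{near}) and $h(0)=0$, we get $|h(v_j)|\le C2^{-j}D_jv(x)$ on $B_{\varepsilon_j}(x)$, and (\ref{dom}) follows again.

Let $G(\cdot,t)$ be given by Proposition \ref{global}. Integrating (\ref{Gint}) in time, we see that $G\in L^{p(\cdot)}(\Omega_T)$. By (\ref{dom}),
$$|\nabla\Phi_j-\nabla\Phi|\le A_j+C(D_jv-G)^+,\qquad A_j=\min\big\{|\nabla\Phi_j-\nabla\Phi|,\ C(1+G+|\nabla v|)\big\}.$$
The usual properties of mollifiers give $\nabla\Phi_j\to\nabla\Phi$ in $L^1(K\times(0,T))$ for every compact $K\subset\Omega$, and hence in measure on $\Omega_T$. By dominated convergence, $\|A_j\|_{p(\cdot)}\to0$. In view of (\ref{sum}), the norm of the left side of (\ref{cesaro}) is at most
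$$\frac1{\Lambda_N}\sum_{j\in J,\,j\le N}\delta_j\|A_j\|_{p(\cdot)}+\frac{C}{\Lambda_N}\|G\|_{p(\cdot)} .$$
This tends to zero because $\Lambda_N\to\infty$, which proves (\ref{cesaro}). By H\"older's inequality, the same weighted averages of the integrals in (\ref{liminf}) tend to zero. This implies (\ref{liminf}).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The truncations of a function in $V^{p(\cdot)}(\Omega)$ or $W^{1,p(\cdot)}(\Omega)$ converge to it in norm, so it suffices to approximate bounded functions.

Let $v\in V^{p(\cdot)}(\Omega)$ be bounded. Apply Proposition \ref{approx} to time-independent functions, with $h(a)=a$ and $\phi=1$. The functions $\Lambda_N^{-1}\sum_{j\in J,\,j\le N}\delta_j\Phi_j$ belong to $C_c^\infty(\Omega)$ and converge to $v$ in $V^{p(\cdot)}(\Omega)$. They are uniformly bounded and converge in $L^1(\Omega)$, so they also converge in $L^{p(\cdot)}(\Omega)$.

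Now let $v\in W^{1,p(\cdot)}(\Omega)$ be bounded. Choose $\zeta_l\in C_c^\infty(U_l)$ with $\sum_l\zeta_l=1$ on $\overline\Omega$. The function $\zeta_l\,(v\circ\pi)$ is bounded, is compactly supported in $U_l$, and has its gradient in $L^{p\circ\pi}(U_l)$. We apply the preceding paragraph to it, with the pair $(p\circ\pi,w\circ\pi)$, on a smooth open subset of $U_l$ containing its support. Summing over $l$ and restricting to $\Omega$, we obtain approximations of $v$ in $C^\infty(\overline\Omega)$.

For the last assertion of the theorem, take $w=p$ and $\omega(s)=s$. \qed

\subsection{Sharpness of the hypotheses}\label{sharp}

The exponent below is of the type introduced by Zhikov \cite{Zh06} and H\"ast\"o \cite{Ha05}. We include the computation in order to compare it with Theorem \ref{thm1}.

\begin{proposition}
Let $0<\gamma<1$ and $\kappa>0$. There are a disc $\Omega\subset\R^2$ and a continuous exponent $p\in W^{1,1}(\Omega)$, with values in $[3/2,5/2]$, such that $C_c^\infty(\Omega)$ is not dense in $V^{p(\cdot)}(\Omega)$, although
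\begin{itemize}
\item[\rm(a)] $\int_\Omega|\nabla p|^p\log^{-\kappa}(e+|\nabla p|)<\infty$;
\item[\rm(b)] $|p(x)-p(y)|\le2|w(x)-w(y)|^\gamma$ for some $w\in W^{1,1}(\Omega)$ with $\int_\Omega|\nabla w|^p<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Use polar coordinates $(r,\theta)$, and put $\ell=\log(1/r)$ and $\lambda=(\log\ell)/\ell$. Fix $K$ with $1<K<\min\{1+\kappa,2/\gamma-1\}$. Choose a smooth periodic function $\psi$ with $|\psi|\le1$, such that $\psi=1$ if $|\sin\theta|\le1/2$ and $\psi=-1$ if $|\cos\theta|\le1/2$. On a small disc $\Omega$ centered at the origin, let
$$p=2+K\lambda\,\psi(\theta),\qquad\mbox{so that}\qquad r^{-p}=r^{-2}\ell^{K\psi(\theta)}.$$

Let $v=a(\theta)\zeta(r)$, where $a$ is smooth, $a=\pm1$ if $\pm\cos\theta\ge1/2$, and $\zeta$ is a cutoff in $\Omega$ equal to $1$ near the origin. Near the origin $|\nabla v|^p\le Cr^{-2}\ell^{-K}$, so $v\in V^{p(\cdot)}(\Omega)$.

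Let $Z=b(\theta)x/|x|^2$, where $b$ is smooth and supported in $\{|\sin\theta|\le1/2\}$, with $b(\theta+\pi)=-b(\theta)$ and $\int ab\dd\theta=1$. Since $\int b\dd\theta=0$, the field $Z$ is divergence free in the sense of distributions. Moreover, $|Z|^{p'}\le Cr^{-2}\ell^{-K/(p-1)}$ and $p\to2$ at the origin, so $Z\in L^{p'(\cdot)}(\Omega)$. Thus $\xi\mapsto\int Z\cdot\nabla\xi$ is a continuous functional on $V^{p(\cdot)}(\Omega)$ which vanishes on $C_c^\infty(\Omega)$. Its value at $v$ is $-1$, and density fails.

We have $|\nabla p|\le C\lambda/r$. The function $w=|p-2|^{1/\gamma}\,{\rm sgn}(p-2)$ satisfies the inequality in (b), and $|\nabla w|\le C\lambda^{1/\gamma}/r$. Since $\lambda^p\le C\lambda^2$, the integrals in (a) and (b) are bounded by constant multiples of
$$\int^\infty\lambda^2\ell^{K-\kappa}\dd\ell\qquad\mbox{and}\qquad\int^\infty\lambda^{2/\gamma}\ell^K\dd\ell .$$
Both are finite by the choice of $K$.
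\end{proof}

\section{The evolutionary $p(u)$-Laplace problem}\label{sec6}

We now prove Theorem \ref{thm2}. The link with the preceding sections is that, by (H2), the pair formed by $p=P(\cdot,t,u(\cdot,t))$ and $w=u(\cdot,t)$ is admissible whenever $u(\cdot,t)\in W^{1,1}(\Omega)$.

\subsection{Preliminaries}

\begin{lemma}[Chain rule]\label{chain}
Let $u$ be a bounded weak solution, let $H\in C^2(\R^m)$, $h=\nabla H$ and $\phi\in C^1(\overline{\Omega_T})$. Suppose that $h(0)=0$, or that $\phi$ vanishes near $\partial\Omega\times[0,T]$. Then, for $0\le\tau\le T$,
\begin{equation}\label{chaineq}
\Big[\int_\Omega H(u)\phi\Big]_{t=0}^{t=\tau}+\int_{\Omega_\tau}\Big(-H(u)\partial_t\phi+\sigma:\nabla\big(\phi\,h(u)\big)\Big)=\int_{\Omega_\tau}\phi\,f\cdot h(u).
\end{equation}
\end{lemma}

\begin{proof}
If $H$ is linear and $\phi$ vanishes near the lateral boundary, (\ref{chaineq}) follows from (\ref{weak}). We may therefore assume that $h(0)=0$.

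For $x\in{\rm supp}\,\eta_j$, the function $u_j(x,\cdot)$ is absolutely continuous, and $\partial_tu_j=\nabla\cdot(\varrho_j*\sigma)+\varrho_j*f$. Multiply this equation by $\eta_j\phi\,h(u_j)$ and integrate. With $\Phi_j$ as in Proposition \ref{approx} for $v=w=u$, we find
$$\Big[\int_\Omega\eta_jH(u_j)\phi\Big]_{t=0}^{t=\tau}+\int_{\Omega_\tau}\big(-\eta_jH(u_j)\partial_t\phi+\sigma:\nabla\Phi_j\big)=\int_{\Omega_\tau}f\cdot\Phi_j .$$
Since $\sigma\in L^{p'(\cdot)}(\Omega_T)$, the term containing $\sigma$ converges to the required limit along a subsequence, by (\ref{liminf}). The other terms converge because $u_j$ is uniformly bounded and $u_j(t)\to u(t)$ in $L^2(\Omega)$ for every $t$.
\end{proof}

The choice $H(a)=|a|^2/2$ and $\phi=1$ gives (\ref{energy}). In particular, $\|u(t)\|_{L^2}$ is continuous in $t$. Together with weak continuity, this proves Theorem \ref{thm2}(ii).

The next lemma measures the loss of monotonicity caused by a change of the exponent.

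\begin{lemma}\label{alg}
If $p,q\in[\alpha,\beta]$ and $|p-q|\le(\alpha-1)/2$, then for all $\xi,\zeta\in\R^n$,
$$\big(|\xi|^{p-2}\xi-|\zeta|^{q-2}\zeta\big)\cdot(\xi-\zeta)\ge-C_\alpha|p-q|^2\,(1+|\xi|^p)(1+|\zeta|^q).$$
\end{lemma}

\begin{proof}
Put $a=|\xi|$ and $b=|\zeta|$. By symmetry we may assume $a\le b$. The left side is at least $-(a^{p-1}-b^{q-1})(b-a)$. This can be negative only if $a<b<a^\mu$, where $\mu=(p-1)/(q-1)$. In that case the mean value theorem, applied in the exponents, gives
$$(a^{p-1}-b^{q-1})(b-a)\le(a^{p-1}-a^{q-1})(a^\mu-a)\le\frac{|p-q|^2}{\alpha-1}\,a^{p-1+\mu}\log^2a .$$
For $a\le1$, the factor $a^{p-1+\mu}\log^2a$ is bounded. For $a>1$ it is at most $Ca^{p+1}\le Ca^pb^q$, because $\mu\le3/2$.
\end{proof}

We also need the classical existence theorem for pseudomonotone parabolic problems with constant growth; see \cite[Chapter 3]{Li} or \cite[Chapter 8]{Ro}.

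\begin{lemma}\label{lions}
Let $q\ge2$, and let $A(x,t,a,\xi)$ be a Carath\'eodory function which is monotone in $\xi$. Suppose that $|A|\le C(1+|\xi|^{q-1})$ and $A:\xi\ge c|\xi|^q$ with $c>0$. For $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega_T)$, the problem $\partial_tu-\nabla\cdot A(x,t,u,\nabla u)=f$, $u(0)=u_0$, has a solution
$$u\in L^q(0,T;W_0^{1,q}(\Omega))\cap C([0,T];L^2(\Omega)),\qquad\partial_tu\in L^{q'}(0,T;W^{-1,q'}(\Omega)).$$
\end{lemma}

\subsection{Construction of approximating solutions}

Let $q=\max\{2,\beta\}$. For $k\ge1$, Lemma \ref{lions} provides a solution $u^k$ of
$$\partial_tu^k-\nabla\cdot\Sigma^k=f,\qquad\Sigma^k=\sigma^k+k^{-1}|\nabla u^k|^{q-2}\nabla u^k,$$
with the conditions (\ref{bc}), where $\sigma^k=|\nabla u^k|^{p_k-2}\nabla u^k$ and $p_k=P(x,t,u^k)$. The usual chain rule is valid in the class of Lemma \ref{lions}. With $e_k=|\nabla u^k|^{p_k}+k^{-1}|\nabla u^k|^q$, it gives
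\begin{equation}\label{enk}
\frac12\|u^k(\tau)\|_{L^2}^2+\int_{\Omega_\tau}e_k=\frac12\|u_0\|_{L^2}^2+\int_{\Omega_\tau}f\cdot u^k .
\end{equation}
By Gronwall's inequality,
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|u^k(t)\|_{L^2}^2+\int_{\Omega_T}e_k\le C .
\end{equation}

If the data are bounded, put $M(t)=\|u_0\|_{L^\infty}+t\|f\|_{L^\infty}$ and test the equation with $(|u^k|-M)^+u^k/|u^k|$. This is the gradient of a convex function of $u^k$, and $\Sigma^k$ is a nonnegative multiple of $\nabla u^k$. Hence the diffusion term is nonnegative, and
$$\frac12\frac{\rm d}{{\rm d}t}\int_\Omega\big((|u^k|-M)^+\big)^2\le\int_\Omega(|f|-M')(|u^k|-M)^+\le0 .$$
For bounded data we therefore have
\begin{equation}\label{maxp}
|u^k|\le M(t).
\end{equation}

By (\ref{apriori}), the sequence $u^k$ is bounded in $L^\alpha(0,T;W_0^{1,\alpha}(\Omega))$, the sequence $\sigma^k$ is bounded in $L^{\beta'}(\Omega_T)$, and $\Sigma^k-\sigma^k\to0$ in $L^{q'}(\Omega_T)$. Thus $\partial_tu^k$ is bounded in $L^{q'}(0,T;W^{-1,q'}(\Omega))$, and $u^k$ is precompact in $L^\alpha(\Omega_T)$ by the Aubin--Lions lemma \cite{Si}. After passing to a subsequence,
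\begin{align*}
&u^k\to u\ \mbox{ a.e. and weakly$^*$ in }L^\infty(0,T;L^2(\Omega)),&&p_k\to p=P(x,t,u)\ \mbox{ a.e.},\\
&u^k\rightharpoonup u\ \mbox{ in }L^\alpha(0,T;W_0^{1,\alpha}(\Omega)),&&\sigma^k\rightharpoonup\Sigma\ \mbox{ in }L^{\beta'}(\Omega_T).
\end{align*}
The limit satisfies (\ref{weak}) with $\Sigma$ in place of $\sigma$. By a diagonal argument, we may also assume that the limits
\begin{equation}\label{layers}
E_i=\lim_{k\to\infty}\int_{\{2^i<|u^k|<2^{i+1}\}}e_k,\qquad i=1,2,\dots,
\end{equation}
exist. Since $\sum_iE_i\le C$ by (\ref{apriori}), we have $E_i\to0$.

\subsection{Existence of solution}

It remains to show that $u$ has finite energy and that $\Sigma=|\nabla u|^{p-2}\nabla u$. Fix $\tau$ such that $u^k(\tau)\to u(\tau)$ almost everywhere in $\Omega$. Almost every $\tau\in(0,T)$ has this property. Set
$$R(\tau)=\frac12\|u_0\|_{L^2}^2-\frac12\|u(\tau)\|_{L^2}^2+\int_{\Omega_\tau}f\cdot u .$$

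First, we prove that
\begin{equation}\label{lsc}
\int_{\Omega_\tau}\Big(\frac{|\nabla u|^p}{p}+\frac{|\Sigma|^{p'}}{p'}\Big)\le R(\tau).
\end{equation}
For bounded measurable matrix fields $\xi$ and $\zeta$, Young's inequality gives
$$e_k\ge\frac{|\nabla u^k|^{p_k}}{p_k}+\frac{|\sigma^k|^{p_k'}}{p_k'}\ge\zeta:\nabla u^k-\frac{|\zeta|^{p_k'}}{p_k'}+\xi:\sigma^k-\frac{|\xi|^{p_k}}{p_k}.$$
We integrate over $\Omega_\tau$ and let $k\to\infty$. The right side converges, and $\limsup\int_{\Omega_\tau}e_k\le R(\tau)$ by (\ref{enk}) and Fatou's lemma. We then choose
$$\zeta=|\nabla u|^{p-2}\nabla u\,\one_{\{|\nabla u|\le N\}},\qquad\xi=|\Sigma|^{p'-2}\Sigma\,\one_{\{|\Sigma|\le N\}},$$
and let $N\to\infty$ to obtain (\ref{lsc}). Since $R$ is bounded, it follows that $|\nabla u|\in L^{p(\cdot)}(\Omega_T)$ and $|\Sigma|\in L^{p'(\cdot)}(\Omega_T)$. Proposition \ref{approx} can therefore be used with $w=u$.

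Secondly, we prove the energy identity
\begin{equation}\label{enlim}
\int_{\Omega_\tau}\Sigma:\nabla u=R(\tau).
\end{equation}
Since $u$ may be unbounded, we truncate it. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $K=2^i$, put $S(a)=\chi(|a|/K)\,a$. Then
$$|S(a)|\le\min\{|a|,2K\},\qquad|DS|\le C,\qquad|D^2S(a)|\le CK^{-1}\one_{\{K<|a|<2K\}} .$$
The function $v^k=S(u^k)$ satisfies, in the sense of distributions,
$$\partial_tv^k=\nabla\cdot\big(DS(u^k)\Sigma^k\big)+DS(u^k)f+\mu_k,\qquad|\mu_k|\le CK^{-1}e_k\one_{\{K<|u^k|<2K\}} .$$
Mollify this equation with $\varrho_j$, multiply it by $\eta_jv_j^k$ and integrate. The function $\Phi_j^k=\varrho_j*(\eta_jv^k_j)$ is bounded by $2K$, so
$$\bigg|\frac12\Big[\int_\Omega\eta_j|v_j^k|^2\Big]_{t=0}^{t=\tau}+\int_{\Omega_\tau}\Big(DS(u^k)\Sigma^k:\nabla\Phi_j^k-DS(u^k)f\cdot\Phi_j^k\Big)\bigg|\le C\int_{\{K<|u^k|<2K\}}e_k .$$

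Let $k\to\infty$ with $j$ and $K$ fixed, and write $v=S(u)$ and $\Phi_j=\varrho_j*(\eta_jv_j)$. The functions $DS(u^k)$, $\Phi_j^k$ and $\nabla\Phi_j^k$ are uniformly bounded and converge almost everywhere, while $\Sigma^k\rightharpoonup\Sigma$ in $L^{q'}(\Omega_T)$. Hence the last inequality holds for $u$, $v$, $\Sigma$ and $\Phi_j$, with $CE_i$ on the right side.

Next let $j\to\infty$ along a subsequence given by (\ref{liminf}) for $Z=\Sigma$. We obtain
$$\bigg|\frac12\Big[\int_\Omega|S(u)|^2\Big]_{t=0}^{t=\tau}+\int_{\Omega_\tau}\Big(DS(u)\Sigma:\nabla S(u)-DS(u)f\cdot S(u)\Big)\bigg|\le CE_i ,$$
with $C$ independent of $i$. The integrand over $\Omega_\tau$ is dominated by $C(|\Sigma||\nabla u|+|f||u|)\in L^1(\Omega_T)$. Letting $i\to\infty$ proves (\ref{enlim}).

Finally, (\ref{lsc}) and (\ref{enlim}) imply
$$\int_{\Omega_\tau}\Big(\frac{|\nabla u|^p}{p}+\frac{|\Sigma|^{p'}}{p'}-\Sigma:\nabla u\Big)\le0 .$$
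The integrand is nonnegative, and it vanishes only where $\Sigma=|\nabla u|^{p-2}\nabla u$. Since $\tau$ can be taken arbitrarily close to $T$, the function $u$ is a weak solution. Together with (\ref{maxp}), this proves Theorem \ref{thm2}(i).

\subsection{Uniqueness of solution}

Let $m=1$ and $P=P(u)$, and let $u,\hat u$ be bounded weak solutions with fluxes $\sigma,\hat\sigma$. Write $e=\sigma\cdot\nabla u$ and $\hat e=\hat\sigma\cdot\nabla\hat u$. For $\psi\in C_c^\infty(\R^n\times(0,T))$, define
$${\cal K}(\psi)=\int_{\Omega_T}\Big(-(u-\hat u)^+\partial_t\psi+\one_{\{u>\hat u\}}(\sigma-\hat\sigma)\cdot\nabla\psi\Big).$$
We shall find a finite measure $\mu$ on the open set $\Omega_T$ such that, for $\psi\ge0$,
\begin{align}
{\cal K}(\psi)&\le\int_{\Omega_T}(f-\hat f)^+\psi\qquad\mbox{if }{\rm supp}\,\psi\subset\Omega_T,\label{kato1}\\
{\cal K}(\psi)&\le\int_{\Omega_T}\psi\dd\mu\qquad\mbox{in general}.\label{kato2}
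\end{align}

These two inequalities imply (\ref{contr}). Indeed, let $\lambda\in C_c^\infty(0,T)$ with $0\le\lambda\le1$. Add (\ref{kato1}) for $\psi=\lambda\eta_j$ to (\ref{kato2}) for a function $\psi$ equal to $\lambda(1-\eta_j)$ on $\Omega_T$. The flux terms cancel, and $\int(1-\eta_j)\dd\mu\to0$. Hence
$$-\int_{\Omega_T}(u-\hat u)^+\lambda'\le\int_{\Omega_T}(f-\hat f)^+\lambda .$$
Since $u,\hat u\in C([0,T];L^2(\Omega))$, we may let $\lambda$ tend to $\one_{(0,\tau)}$, which gives (\ref{contr}).

\medskip\noindent{\it Step 1: doubling of variables.}
In this step $u,\sigma,e,f$ are evaluated at $X=(x,t)$, and $\hat u,\hat\sigma,\hat e,\hat f$ at $Y=(y,s)$. Double integrals are taken over $\Omega_T\times\Omega_T$. Let $\chi_\varepsilon$ be a smooth nondecreasing function which equals $0$ on $(-\infty,0]$ and $1$ on $[\varepsilon,\infty)$, with $\chi_\varepsilon'\le C/\varepsilon$.

Let $\phi(X,Y)\ge0$ be smooth and vanish for $t$ near $0$ and $T$. Assume that, for $X\in\overline{\Omega_T}$, the support of $\phi(X,\cdot)$ lies in a fixed compact subset of $\Omega_T$. We use a weight $\theta:\R\to[0,1]$, in one of two cases:
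\begin{itemize}
\item[(I)] $\theta\equiv1$, and $\phi$ also vanishes for $x$ near $\partial\Omega$;
\item[(B)] $\theta=\chi_\delta$ for some $\delta>0$.
\end{itemize}
Define the smooth function
$$H(a,b)=\int_{-\infty}^a\theta(z)\chi_\varepsilon(z-b)\dd z .$$
In case (B), we have $H_a(0,b)=H_b(0,b)=0$. In both cases Lemma \ref{chain} therefore applies to $u$ with $Y$ fixed, and to $\hat u$ with $X$ fixed. With $H$ and its derivatives evaluated at $(u,\hat u)$, we also have
$$\iint\sigma\cdot\nabla_y(H_a\phi)=0,\qquad\iint\hat\sigma\cdot\nabla_x(H_b\phi)=0,$$
since $H_a\phi$ has zero trace as a function of $y$, and $H_b\phi$ has zero trace as a function of $x$. The sum of these four identities is
\begin{equation}\label{double}
\iint\Big(-H(\partial_t+\partial_s)\phi+(H_a\sigma+H_b\hat\sigma)\cdot(\nabla_x+\nabla_y)\phi+Q\phi\Big)=\iint(H_af+H_b\hat f)\phi,
\end{equation}
where $Q=H_{aa}e+H_{ab}(\sigma\cdot\nabla\hat u+\hat\sigma\cdot\nabla u)+H_{bb}\hat e$. Computing the derivatives of $H$, we find
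$$Q=\theta(u)\chi_\varepsilon'(u-\hat u)\,(\sigma-\hat\sigma)\cdot(\nabla u-\nabla\hat u)+\theta'(u)\chi_\varepsilon(u-\hat u)\,e-\hat e\int_{-\infty}^u\theta'(z)\chi_\varepsilon'(z-\hat u)\dd z .$$
The first term vanishes unless $|u-\hat u|\le\varepsilon$, in which case $|P(u)-P(\hat u)|\le\omega(\varepsilon)$. The second term is nonnegative. For small $\varepsilon$, Lemma \ref{alg} thus gives
$$Q\ge-C\,\frac{\omega(\varepsilon)^2}{\varepsilon}\,\big(1+e(X)\big)\big(1+\hat e(Y)\big)-\hat e\max_{[\hat u,\hat u+\varepsilon]}\theta' .$$
The product $(1+e(X))(1+\hat e(Y))$ is integrable, because its two factors depend on different variables. By (\ref{osg}), there is a sequence $\varepsilon\to0$ along which $\omega(\varepsilon)^2/\varepsilon\to0$. As $\varepsilon\to0$, we have the pointwise and locally bounded convergence
$$H\to\Theta(a,b):=\Big(\int_b^a\theta\Big)^+,\qquad H_a\to\theta(a)\one_{\{a>b\}},\qquad H_b\to-\theta(b)\one_{\{a>b\}} .$$
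Consequently, (\ref{double}) yields
\begin{equation}\label{double2}
\begin{aligned}
\iint\Big(-\Theta(u,\hat u)(\partial_t+\partial_s)\phi&+\one_{\{u>\hat u\}}\big(\theta(u)\sigma-\theta(\hat u)\hat\sigma\big)\cdot(\nabla_x+\nabla_y)\phi\Big)\\
&\le\iint\Big(\one_{\{u>\hat u\}}\big(\theta(u)f-\theta(\hat u)\hat f\big)+\theta'(\hat u)\hat e\Big)\phi .
\end{aligned}
\end{equation}

We shall take $\phi(X,Y)=\psi(X)\rho_\kappa(Y-X)$, where $\rho_\kappa(Z)=\kappa^{-n-1}\rho(Z/\kappa)$ and $\rho\in C_c^\infty(\R^{n+1})$ is a probability density. The operators $\partial_t+\partial_s$ and $\nabla_x+\nabla_y$ then act on $\psi$ only.

The limit $\kappa\to0$ rests on the following observation. Let $A,\hat A\in L^1(\Omega_T)$ agree almost everywhere on $\{u=\hat u\}$, and extend all functions by zero. Then
\begin{equation}\label{diag}
\one_{\{u>\hat u(\cdot+Z)\}}\big(A-\hat A(\cdot+Z)\big)\to\one_{\{u>\hat u\}}(A-\hat A)\quad\mbox{in }L^1(\Omega_T)\quad\mbox{as }Z\to0 .
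\end{equation}
Indeed, $\hat A(\cdot+Z)\to\hat A$ in $L^1$, and the indicator functions converge in measure on $\{u\ne\hat u\}$. On $\{u=\hat u\}$ the gradients agree almost everywhere, and so do the exponents. Thus (\ref{diag}) applies to the pairs $(\sigma,\hat\sigma)$ and $(\one_{\{u>0\}}\sigma,\one_{\{\hat u>0\}}\hat\sigma)$.

\medskip\noindent{\it Step 2: the interior inequality.}
If ${\rm supp}\,\psi\subset\Omega_T$, then case (I) applies for small $\kappa$. The right side of (\ref{double2}) is at most $\iint(f(X)-\hat f(Y))^+\phi$. Letting $\kappa\to0$ and using (\ref{diag}), we obtain (\ref{kato1}).

\medskip\noindent{\it Step 3: the inequality up to the boundary.}
Apply Lemma \ref{chain} to $\hat u$ with $h=\chi_\delta$ and $\phi=1$. This gives
$$\int_{\Omega_T}\chi_\delta'(\hat u)\hat e\le\|\hat u_0\|_{L^1}+\|\hat f\|_{L^1}.$$
Along a sequence $\delta\to0$, the functions $\chi_\delta'(\hat u)\hat e$ therefore converge, when tested with functions in $C_c(\Omega_T)$, to a finite measure $\mu_0$ on $\Omega_T$.

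Suppose first that the spatial support of $\psi$ lies in one chart. For a chart of the form (\ref{chart}), choose $\rho$ with spatial support in the open cone $\{z_n>{\rm Lip}(\varphi)|z'|\}$. For a chart contained in $\Omega$, any $\rho$ will do. For small $\kappa$, the supports of $\phi(X,\cdot)$, $X\in\overline{\Omega_T}$, then lie in a compact subset of $\Omega_T$, so case (B) applies. Letting $\delta\to0$ in (\ref{double2}), we get
\begin{align*}
\iint\Big(-(u^+-\hat u^+)^+\partial_t\psi&+\one_{\{u>\hat u\}}\big(\one_{\{u>0\}}\sigma-\one_{\{\hat u>0\}}\hat\sigma\big)\cdot\nabla\psi\Big)\rho_\kappa(Y-X)\\
&\le\iint(|f|+|\hat f|)\phi+\int_{\Omega_T}\psi_\kappa\dd\mu_0,
\end{align*}
where $\psi_\kappa(Y)=\int_{\Omega_T}\phi(X,Y)\dd X$ belongs to $C_c(\Omega_T)$. The functions $\psi_\kappa$ are uniformly bounded and converge to $\psi$ at every point of $\Omega_T$. Let $\kappa\to0$ and put $\mu_+=\mu_0+(|f|+|\hat f|)\dd X$. By (\ref{diag}),
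\begin{equation}\label{plus}
\int_{\Omega_T}\Big(-(u^+-\hat u^+)^+\partial_t\psi+\one_{\{u>\hat u\}}\big(\one_{\{u>0\}}\sigma-\one_{\{\hat u>0\}}\hat\sigma\big)\cdot\nabla\psi\Big)\le\int_{\Omega_T}\psi\dd\mu_+ .
\end{equation}
A partition of unity extends (\ref{plus}) to every $\psi\ge0$.

The functions $-\hat u$ and $-u$ are bounded weak solutions for the law $a\mapsto P(-a)$. Applying (\ref{plus}) to this pair, we obtain a finite measure $\mu_-$ on $\Omega_T$ such that
\begin{equation}\label{minus}
\int_{\Omega_T}\Big(-(\hat u^--u^-)^+\partial_t\psi+\one_{\{u>\hat u\}}\big(\one_{\{u<0\}}\sigma-\one_{\{\hat u<0\}}\hat\sigma\big)\cdot\nabla\psi\Big)\le\int_{\Omega_T}\psi\dd\mu_- .
\end{equation}
We have $(u^+-\hat u^+)^++(\hat u^--u^-)^+=(u-\hat u)^+$. Moreover, $\sigma$ and $\hat\sigma$ vanish almost everywhere on $\{u=0\}$ and $\{\hat u=0\}$, respectively. The sum of (\ref{plus}) and (\ref{minus}) is therefore (\ref{kato2}), with $\mu=\mu_++\mu_-$. This completes the proof of Theorem \ref{thm2}. \qed

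\section{Conclusions}\label{sec7}

We have shown that smooth functions are dense in a variable exponent Sobolev space whenever the exponent itself has finite energy. This condition can be verified from the basic a priori estimate when the exponent depends on the unknown. For the evolutionary $p(u)$-Laplace problem, it leads to global weak solutions with no relation between the exponent and the dimension, and to uniqueness of bounded solutions of the scalar equation. Our uniqueness proof does not cover unbounded solutions, systems, or laws $P$ which depend explicitly on $(x,t)$. The example of Section \ref{sharp} concerns the density theorem only, and does not decide whether Theorem \ref{thm2} holds for H\"older continuous laws.

\end{document}
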